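\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand\kk{\Bbbk}
\newcommand\gf{\mathfrak{g}}
\newcommand\so{\mathfrak{so}}
\newcommand\Ug{\mathcal{U}\gf}
\newcommand\J{\mathcal{J}}
\newcommand\RepOt{\underline{\operatorname{Rep}}(O_t)}
\newcommand\id{\operatorname{id}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Pf{\operatorname{Pf}}
\newcommand\kform{\kappa^{\mathrm{form}}}
\newcommand\kLie{\kappa^{\mathrm{Lie}}}
\newcommand\kprod{\kappa^{\mathrm{prod}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

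\title{Interpolating PBW Deformations via the Bianchi Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short classification of the interpolating PBW deformations which Flake and Mackscheidt (2022) attach to the exterior powers $\Lambda^eV$ in Deligne's category for the orthosymplectic groups. In place of their calculus of pseudographs, we rewrite the Jacobi identity as a first Bianchi identity for $\so_N$ and evaluate it on basis vectors. For $e=1$ we recover their result. For $e\ge2$ their statement has to be corrected, as we show by explicit examples. The deformation maps in this range are spanned by the invariant form and, if $e=2$, by the Lie bracket and the symmetrized product.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a module over a Lie algebra $\gf$. One can deform the smash product of $\Ug$ with the symmetric or exterior algebra of $W$ by letting the commutators or anticommutators of elements of $W$ take values in $\Ug$. If the associated graded algebra stays the same, the result is called a PBW (Poincar\'e--Birkhoff--Witt) deformation. By work of Braverman--Gaitsgory \cite{BG} and Walton--Witherspoon \cite{WW}, this property is governed by a Jacobi identity. The identity was solved for the standard representation of $\mathfrak{sp}_{2n}$ by Etingof--Gan--Ginzburg \cite{EGG}, who named the resulting algebras infinitesimal Hecke algebras, and for that of $\so_N$ by Tsymbaliuk \cite{Tsy}. Both solutions use distributions on the group.

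Deligne's category $\RepOt$ \cite{Del} is generated by an object $V$ which specializes to the standard representation of $\operatorname{OSp}(m|2n)$ whenever $t=m-2n$. Flake and Mackscheidt \cite{FM} had the idea of posing the Jacobi identity in this category, for $W=\Lambda^eV$. Its solutions are the interpolating PBW deformation maps of type $(\Ug,\Lambda^eV,\rho)$, where $\rho=1$ for symmetric maps and $\rho=-1$ for antisymmetric ones. Their main theorem \cite[Thm.~6.12]{FM} lists a basis of the solutions. To prove it, they determine orbits and stabilizers of arc diagrams, construct bases of morphism spaces indexed by pseudographs and partitions, and express the Jacobi identity through signed operations on pseudographs.

We show that these steps can be omitted. The Jacobi identity is equivalent to its first-order part, which does not involve $t$. It can therefore be tested on $\so_N$ for large $N$, where it reads
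\[
R(x,y)z+R(y,z)x+R(z,x)y=0,
\]
with $R$ the matrix of partial derivatives of the deformation map. For $e\ge2$, we choose $z$ and a coordinate so that only the first term contributes. This settles $e\ge3$ and leaves four candidates for $e=2$. For $e=1$, the three terms give an induction showing that there is at most one solution in each degree, up to scalars, and one differentiation verifies the known generating series.

\begin{theorem*}[Theorem \ref{thm:main}]
For every field of characteristic $0$ and every $t$, the following maps form a basis of the space of interpolating PBW deformation maps of type $(\Ug,\Lambda^eV,\rho)$:
\begin{itemize}
\item if $e=1$, one explicit map in each degree $d\ge0$ with $(-1)^d=\rho$,
\item if $e=2$ and $\rho=1$, the invariant form and the symmetrized product,
\item if $e=2$ and $\rho=-1$, the Lie bracket,
\item if $e\ge3$ and $\rho=1$, the invariant form.
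\end{itemize}
If $e\ge3$ and $\rho=-1$, the space is zero.
\end{theorem*}

This solves the classification problem of \cite{FM} in its full generality, but the answer is not the one printed there. \emph{As stated, \cite[Thm.~6.12]{FM} is false}, in two respects. It omits the invariant form for $e\ge3$. It also includes, for every even $e$, an infinite family indexed by pairs of partitions, and the only non-zero member of these families which satisfies the Jacobi identity is the symmetrized product for $e=2$. Section \ref{sec:comparison} gives counterexamples which can be checked independently of our classification. We refer throughout to the arXiv version of June 2022. We know of no later proof or correction, but have not consulted the thesis \cite{Mac} of which \cite{FM} forms a part.

Several ingredients are due to others. The reduction to first order is \cite[Lemma~4.7]{FM}, which we reprove. The first-order identity is also the Jacobi identity of the Poisson algebras in \cite[Sec.~5]{DT} and \cite[Sec.~4]{Tsy}. For $e=1$, the generating series comes from \cite{EGG} and \cite{Tsy}, and our induction is a form of the recursion in \cite[Prop.~6.11]{FM} in which no multiplicities need to be computed. That the Bianchi identity has few solutions on large representations is the principle behind Berger's classification of holonomy groups \cite{Ber}; see Galaev \cite{Gal} for symmetric $R$. Our proof does not invoke any of these results.

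\setcounter{tocdepth}{1}
\tableofcontents

\section{Background}

We fix a field $\kk$ of characteristic $0$, a parameter $t\in\kk$, an integer $e\ge1$ and a sign $\rho\in\{\pm1\}$.

\subsection{The category $\RepOt$}
An \emph{arc diagram} is a perfect matching of $k$ upper and $\ell$ lower points. In the Brauer category, these diagrams form a basis of the morphisms $V^{\otimes k}\to V^{\otimes\ell}$. Diagrams are tensored by juxtaposition and composed by stacking, each closed loop being replaced by a factor $t$. Adjoining direct sums and images of idempotents gives $\RepOt$. Infinite direct sums are taken in its ind-completion.

For an object $Y$, we write $S^nY$ and $S^{-n}Y=\Lambda^nY$ for the images of the symmetrizing and antisymmetrizing idempotents on $Y^{\otimes n}$. Products and wedge products of elements denote the images of their tensor products under these idempotents. A morphism between summands of tensor powers of $V$ is regarded as a linear combination of arc diagrams, by composing it with the projection and the inclusion.

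\subsection{The enveloping algebra}
Contracting two adjacent factors makes $V\otimes V$ an associative algebra acting on $V$. Its summand $\gf:=\Lambda^2V$ is a Lie algebra under the commutator, and it acts on
\[
W:=\Lambda^eV
\]
by the Leibniz rule. As in \cite[Sec.~4]{FM}, the enveloping algebra $\Ug$ is identified with $\bigoplus_{d\ge0}S^d\gf$ by symmetrization. We only need its comultiplication $\Delta$ and its action $\hat\phi$ on $W$. Using elements as a shorthand for permutations of tensor factors, these are
\begin{equation}\label{eq:hopf}
\Delta(\xi_1\cdots\xi_d)=\sum_{T\subseteq\{1,\dots,d\}}\ \prod_{s\notin T}\xi_s\otimes\prod_{s\in T}\xi_s,
\qquad
\hat\phi(\xi_1\cdots\xi_d\otimes w)=\frac1{d!}\sum_{\sigma\in S_d}\xi_{\sigma(1)}(\cdots(\xi_{\sigma(d)}w)).
\end{equation}
The normalization in \cite{FM} differs by a factor $d!$ on $S^d\gf$. This has no effect on the classification, since our basis elements are homogeneous.

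\subsection{Interpolating PBW deformations}
A morphism $\kappa\colon S^{2\rho}W\to\Ug$ is a finite sum of homogeneous components $\kappa_d\colon S^{2\rho}W\to S^d\gf$. It prescribes the values of $xy+\rho yx$ for $x,y$ in $W$.

\begin{definition}[{\cite[Defs.~4.4 and 4.6]{FM}}]\label{def:J}
We call $\kappa$ an \emph{interpolating PBW deformation map of type $(\Ug,W,\rho)$} if the morphism
\[
J(\kappa):=\big((\id\otimes\hat\phi)\circ(\Delta\otimes\id_W)-\id\big)\circ(\kappa\otimes\id_W)\big|_{S^{3\rho}W}
\colon\ S^{3\rho}W\to\Ug\otimes W
\]
is zero. We denote the space of these maps by $\J^\rho_e$, and the subspace of those with values in $S^d\gf$ by $\J^\rho_{e,d}$.
\end{definition}

\section{Coordinates on morphism spaces}\label{sec:coordinates}

We will read off the coefficients of a morphism from its matrix, using the classical realization of arc diagrams \cite{Bra}. Let $v_1,\dots,v_N$ be the standard basis of $\kk^N$. We do not assume that $t=N$.

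\begin{definition}
A \emph{labelling} assigns an element of $\{1,\dots,N\}$ to each upper and lower point. It is \emph{generic} if each label which occurs does so exactly twice. The \emph{realization} of a morphism $f\colon V^{\otimes k}\to V^{\otimes\ell}$ is the linear map $(\kk^N)^{\otimes k}\to(\kk^N)^{\otimes\ell}$ whose matrix entry at a labelling is the sum of the coefficients in $f$ of those diagrams all of whose arcs join equal labels.
\end{definition}

\begin{lemma}\label{lem:realization}
(a) If $2N\ge k+\ell$, the coefficients of $f$ are exactly the entries of its realization at the generic labellings. In particular, the realization determines $f$.

(b) Realization respects tensor products, and it respects compositions which create no closed loops.
\end{lemma}

\begin{proof}
(a) A generic labelling is compatible with exactly one diagram. Every diagram arises in this way, by giving its arcs distinct labels.

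(b) The claim for tensor products is clear. If two diagrams are stacked without creating a closed loop, each middle point lies on a strand ending in outer points. Its label in the matrix product is therefore forced, and the product has entry $1$ or $0$ according to whether or not all strands join equal labels.
\end{proof}

In these coordinates, $\gf$ becomes $\so_N$, spanned by the elements $X_{ab}:=v_a\otimes v_b-v_b\otimes v_a$, which act by $v_c\mapsto\delta_{bc}v_a-\delta_{ac}v_b$. Its symmetric algebra is the polynomial ring in the $X_{ab}$ with $a<b$. Let $X=(X_{ab})$ be the skew-symmetric matrix of these variables, and let $\partial_{ab}=-\partial_{ba}$ be the derivation with
\[
\partial_{ab}X_{ij}=\delta_{ai}\delta_{bj}-\delta_{aj}\delta_{bi}.
\]
For a tuple $I=(i_1,\dots,i_r)$, we set $v_I:=v_{i_1}\wedge\dots\wedge v_{i_r}$.

A morphism $\kappa\colon S^{2\rho}W\to S^d\gf$ is realized by a bilinear map on $\Lambda^e\kk^N$, again denoted by $\kappa$. Its values are homogeneous polynomials of degree $d$, and $\kappa(y,x)=\rho\kappa(x,y)$. By the Leibniz rule, its matrix entry at the upper labels $I,J$ and the lower labels $a_1,b_1,\dots,a_d,b_d$ is
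\begin{equation}\label{eq:entry}
\frac1{d!}\,\partial_{a_1b_1}\cdots\partial_{a_db_d}\,\kappa(v_I,v_J).
\end{equation}

Conversely, we can define morphisms by formulas. Consider a product of Kronecker symbols and $d$ entries of $X$ in which each input index occurs once, while all other indices occur twice and are summed over. The pattern of the indices is an arc diagram, with one pair of lower points for each entry of $X$. For every $N$, the product is the realization of $2^d$ times this diagram, followed by the projection to $S^d\gf$.

\section{Reducing the Jacobi identity}

\begin{definition}
Let $D$ be the endomorphism of $\Ug\otimes W$ of degree $-1$ given by
\[
D(\xi_1\cdots\xi_d\otimes w):=\sum_{r=1}^d\ \prod_{s\ne r}\xi_s\otimes\xi_rw,
\]
and set $J_1(\kappa):=D\circ(\kappa\otimes\id_W)|_{S^{3\rho}W}$.
\end{definition}

\begin{lemma}\label{lem:first-order}
The conditions $J(\kappa)=0$ and $J_1(\kappa)=0$ are equivalent. In particular, $\J^\rho_e=\bigoplus_{d\ge0}\J^\rho_{e,d}$.
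\end{lemma}

\begin{proof}
The power $D^k$ removes $k$ of the factors $\xi_s$ and applies them to $w$ in all possible orders. Hence \eqref{eq:hopf} gives $(\id\otimes\hat\phi)\circ(\Delta\otimes\id_W)=\exp D$, and
\[
J(\kappa)=\Big(\id+\frac{D}{2!}+\frac{D^2}{3!}+\cdots\Big)\circ J_1(\kappa).
\]
The first factor is invertible, because $D$ lowers the degree. The last claim holds because $J_1(\kappa_d)$ takes values in $S^{d-1}\gf\otimes W$.
\end{proof}

From now on we consider one degree $d$ at a time, and we take $N>3e+d$.

\begin{proposition}\label{prop:bianchi}
For $\kappa\colon S^{2\rho}W\to S^d\gf$, let $R(x,y)$ be the skew-symmetric matrix with polynomial entries $R(x,y)_{ab}:=\partial_{ab}\kappa(x,y)$, acting on $\Lambda^e\kk^N$ by the Leibniz rule. Then $\kappa\in\J^\rho_{e,d}$ if and only if
\begin{equation}\label{eq:bianchi}
R(x,y)z+R(y,z)x+R(z,x)y=0\qquad\text{for all }x,y,z\in\Lambda^e\kk^N.
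\end{equation}
\end{proposition}

\begin{proof}
Both conditions are empty if $d=0$. Otherwise, each diagram in $J_1(\kappa)$ arises from a diagram in $\kappa\otimes\id_W$ by permuting points and contracting one lower point of $\kappa$ with a strand of $\id_W$. That strand ends in an upper point, so no closed loop is created. The result has $2e+d-1\le N$ arcs. By Lemma \ref{lem:realization}, we may therefore test the condition $J_1(\kappa)=0$ on realizations. There we have $D(\kappa(x,y)\otimes z)=R(x,y)z$. As $R(y,x)=\rho R(x,y)$, the value of $J_1(\kappa)$ on the projection of $x\otimes y\otimes z$ to $S^{3\rho}\Lambda^e\kk^N$ is one third of the left-hand side of \eqref{eq:bianchi}.
\end{proof}

\section{Classifying the deformation maps}

We begin with $e\ge2$, where a single term of \eqref{eq:bianchi} can be isolated.

\begin{lemma}\label{lem:local}
Let $e\ge2$ and $\kappa\in\J^\rho_{e,d}$, and let $I,J$ be $e$-tuples of labels. If $e\ge3$, or if $a$ occurs in neither $I$ nor $J$, then $\partial_{ab}\kappa(v_I,v_J)=0$ for all $b$.
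\end{lemma}

\begin{proof}
We may assume $a\ne b$. Since $N\ge3e+1$, there is a tuple $M$ of $e-1$ distinct labels outside $I\cup J\cup\{a,b\}$. Put $x=v_I$, $y=v_J$ and $z=v_b\wedge v_M$ in \eqref{eq:bianchi}, and take the coefficient of $v_a\wedge v_M$. The first term contributes $R(v_I,v_J)_{ab}$. A matrix acting on $v_I$ or $v_J$ changes at most one label in each summand, whereas $v_a\wedge v_M$ has at least two labels outside $I\cup J$. So the other two terms contribute nothing.
\end{proof}

\begin{definition}
The \emph{invariant form} on $W$ is $\kform(v_I,v_J):=\det(\delta_{i_rj_s})_{r,s}$. For $e=2$, so that $W=\gf$, the \emph{Lie bracket} and the \emph{symmetrized product} are
\[
\kLie(x,y):=[x,y]\in\gf,\qquad\kprod(x,y):=xy\in S^2\gf.
\]
\end{definition}

\begin{proposition}\label{prop:e3}
If $e\ge3$, then $\J^+_e$ has the basis $\kform$, and $\J^-_e=0$.
\end{proposition}

\begin{proof}
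By Lemma \ref{lem:local}, there is no non-zero solution of positive degree. In degree $0$, every morphism is a solution, and the diagrams are the matchings of two blocks of $e$ upper points. Antisymmetrizing the blocks kills the diagrams with an arc inside one block, and it turns all others into non-zero multiples of the symmetric map $\kform$.
\end{proof}

\begin{proposition}\label{prop:e2}
The space $\J^+_2$ has the basis $\kform,\kprod$, and $\J^-_2$ has the basis $\kLie$.
\end{proposition}

\begin{proof}
Let $\kappa\in\J^\rho_{2,d}$. Suppose a diagram has an arc joining two lower points. In a generic labelling, the label of this arc does not occur among the upper labels. By \eqref{eq:entry} and Lemma \ref{lem:local}, the diagram has coefficient zero in $\kappa$.

In the remaining diagrams, every lower point is joined to one of the four upper points. Thus $\kappa(v_i\wedge v_j,v_k\wedge v_l)$ is a combination of products of two factors $\delta$ or $X$ whose four indices are $i,j,k,l$. It is unchanged by antisymmetrization in $i,j$ and in $k,l$, which kills the products containing $\delta_{ij}$ or $\delta_{kl}$. So $\kappa$ is a combination of the antisymmetrizations of
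\[
\delta_{ik}\delta_{jl},\qquad\delta_{jk}X_{il},\qquad X_{ij}X_{kl},\qquad X_{ik}X_{jl}.
\]
The first three give $\kform$, $\kLie$ and $\kprod$, up to non-zero scalars. Modulo $\kprod$, we may replace the fourth by the Pfaffian
\[
\Pf(v_i\wedge v_j,v_k\wedge v_l):=X_{ij}X_{kl}-X_{ik}X_{jl}+X_{il}X_{jk}.
\]
The map $\kLie$ is antisymmetric, and the other three are symmetric.

We test \eqref{eq:bianchi} on these four maps. For $\kform$ we have $R=0$. For $\kLie$ we obtain the Jacobi identity of $\so_N$. For $\kprod$ we have $R(x,y)z=x\otimes[y,z]+y\otimes[x,z]$, whose cyclic sum vanishes because the bracket is antisymmetric. For $\Pf$, take $x=v_1\wedge v_2$, $y=v_3\wedge v_4$ and $z=v_1\wedge v_3$. Then $\Pf(y,z)=\Pf(z,x)=0$, while $v_2\wedge v_3$ has the coefficient $\partial_{21}\Pf(x,y)=-X_{34}$ in $R(x,y)z$. So the first three maps are solutions and $\Pf$ is not, which proves the claim by linearity.
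\end{proof}

\bigskip

It remains to treat $e=1$. We write $\kappa_{ij}:=\kappa(v_i,v_j)$. Taking $(x,y,z)=(v_i,v_j,v_b)$ and the coefficient of $v_a$, we see that \eqref{eq:bianchi} is equivalent to
\begin{equation}\label{eq:three}
\partial_{ab}\kappa_{ij}+\partial_{ai}\kappa_{jb}+\partial_{aj}\kappa_{bi}=0\qquad\text{for all }a,b,i,j.
\end{equation}

\begin{lemma}\label{lem:unique}
A map $\kappa\in\J^\rho_{1,d}$ is determined by the scalar $c(\kappa):=\partial_{12}\partial_{23}\cdots\partial_{d,d+1}\,\kappa_{1,d+1}$, and this scalar is zero unless $(-1)^d=\rho$.
\end{lemma}

\begin{proof}
Assume $c(\kappa)=0$. By Lemma \ref{lem:realization} and \eqref{eq:entry}, we have to show that $\partial_{a_1b_1}\cdots\partial_{a_db_d}\kappa_{ij}=0$ for every generic labelling. View the pairs $a_sb_s$ as the edges of a graph on the labels which occur. Since each label occurs twice, the graph is the disjoint union of a path from $i$ to $j$ (of length $0$ if $i=j$) and some cycles (possibly of length $1$ or $2$). We use induction on the number of cycles.

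Renaming the labels does not change the diagram, and so it does not change the entry. If there is no cycle, the number in question is therefore $\pm c(\kappa)=0$. Otherwise, let $ab$ be an edge on a cycle, and apply the other $d-1$ derivatives to \eqref{eq:three}. The first term becomes the number in question. The other two belong to generic labellings in which the edge $ab$ is replaced by $ai$ or by $aj$. This cuts the cycle open and attaches it to one end of the path, so both terms vanish by induction.

Finally, renaming $s\mapsto d+2-s$ gives $c(\kappa)=\partial_{d+1,d}\cdots\partial_{21}\,\kappa_{d+1,1}=(-1)^d\rho\,c(\kappa)$.
\end{proof}

Let $P^+$ be the set of partitions with only even parts. For a partition $\nu$, let $\#\nu$ be the number of its parts and $|\nu|$ their sum, and set $z_\nu:=\prod_{k\ge1}k^{m_k}m_k!$, where $m_k$ is the multiplicity of the part $k$.

\begin{definition}\label{def:kappa}
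For $d\ge0$ with $(-1)^d=\rho$, we define $\kappa^{(\rho,d)}\colon S^{2\rho}V\to S^d\gf$ by
\[
\kappa^{(\rho,d)}_{ij}:=\sum_{\nu\in P^+,\ |\nu|\le d}\frac{(-\rho)^{\#\nu}}{z_\nu}\,(X^{d-|\nu|})_{ij}\prod_{r=1}^{\#\nu}\tr(X^{\nu_r}).
\]
\end{definition}

This formula defines a morphism of $\RepOt$ as at the end of Section \ref{sec:coordinates}. It has the required symmetry because $(X^k)_{ji}=(-1)^k(X^k)_{ij}$.

\begin{proposition}\label{prop:e1}
The maps $\kappa^{(\rho,d)}$ with $d\ge0$ and $(-1)^d=\rho$ form a basis of $\J^\rho_1$.
\end{proposition}

\begin{proof}
Consider the formal power series
\[
G:=(1-X)^{-1},\qquad h:=\det(1-X)^\rho=\exp\Big(-\rho\sum_{k\ge1}\frac{\tr(X^k)}{k}\Big).
\]
Odd powers of $X$ have trace zero, so expanding the exponential shows that $\kappa^{(\rho,d)}_{ij}$ is the part of degree $d$ of $hG_{ij}$. The usual rules for differentiating an inverse and a determinant give $\partial_{ab}G_{ij}=G_{ia}G_{bj}-G_{ib}G_{aj}$ and $\partial_{ab}h=\rho h\,(G_{ab}-G_{ba})$. Hence
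\[
\partial_{ab}(hG_{ij})=h\,\big[G_{ia}G_{bj}-\rho\,G_{ba}G_{ij}\big]-h\,\big[G_{ib}G_{aj}-\rho\,G_{ij}G_{ab}\big].
\]
Exchanging $i$ and $b$ multiplies the first bracket by $-\rho$, and exchanging $j$ and $b$ does the same to the second. The sum over all six permutations of $i,j,b$, with the odd ones weighted by $\rho$, is therefore zero. The part of degree $d-1$ of this sum is twice the left-hand side of \eqref{eq:three} for $\kappa^{(\rho,d)}$. Thus $\kappa^{(\rho,d)}\in\J^\rho_{1,d}$.

The scalar $c(\kappa^{(\rho,d)})$ is the coefficient of $X_{12}X_{23}\cdots X_{d,d+1}$ in $\kappa^{(\rho,d)}_{1,d+1}$. A walk from $1$ to $d+1$ along these edges must use all $d$ of them, so only $\nu=\emptyset$ contributes, and $c(\kappa^{(\rho,d)})=1$. Lemmas \ref{lem:first-order} and \ref{lem:unique} now give the claim.
\end{proof}

Propositions \ref{prop:e3}, \ref{prop:e2} and \ref{prop:e1} together prove the classification.

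\begin{theorem}\label{thm:main}
For every $t\in\kk$, the space $\J^\rho_e$ has the basis
\begin{itemize}
\item $\{\kappa^{(\rho,d)}:d\ge0,\ (-1)^d=\rho\}$ if $e=1$,
\item $\{\kform,\kprod\}$ if $e=2$ and $\rho=1$,
\item $\{\kLie\}$ if $e=2$ and $\rho=-1$,
\item $\{\kform\}$ if $e\ge3$ and $\rho=1$,
\end{itemize}
and it is zero if $e\ge3$ and $\rho=-1$. \qed
\end{theorem}

\section{Comparison with known PBW deformations}\label{sec:comparison}

For $e=1$, the maps in Definition \ref{def:kappa} are, up to non-zero scalars, those of \cite[Def.~6.10 and Lemma~7.8]{FM}. The denominator printed there is to be read as $z_\nu$, with one factorial for each distinct part, as the recursion in the proof of \cite[Prop.~6.11]{FM} requires. For $\rho=-1$, the odd part of our series $hG$ is
\[
X(1-X^2)^{-1}\det(1-X^2)^{-1/2}.
\]
Substituting $X=\sqrt{-1}\,\tau A$ and dividing by $\sqrt{-1}\,\tau$ gives the series underlying \cite[Thm.~1.4]{Tsy}. For $\rho=1$, the specialization to a purely odd space is compared with \cite[Thm.~4.2]{EGG} in \cite[Prop.~7.10]{FM}.

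For $e\ge2$, \cite[Thm.~6.12]{FM} lists $\kform$ and $\kLie$ if $e=2$, no maps if $e$ is odd, and the following family for every even $e$. Given a partition $\mu$ with $e/2$ parts, let $h_\mu(v_I)$ be the antisymmetrization of $\prod_r(X^{\mu_r})_{i_{2r-1},i_{2r}}$. In coordinates and up to scalars \cite[Lemma~7.6]{FM}, the family consists of the maps
\[
\kappa^{\mu,\nu}(x,y):=h_\mu(x)h_\nu(y)+\rho\,h_\nu(x)h_\mu(y)
\]
for unordered pairs of such partitions, with $\mu\ne\nu$ if $\rho=-1$. The next two examples show that this list neither spans $\J^\rho_e$ nor lies in it, in general.

\begin{example}
Let $e\ge3$ and $\rho=1$. The non-zero map $\kform$ takes values in the unit object of $\Ug$, so $J(\kform)=0$ directly from Definition \ref{def:J}. It deforms the exterior algebra of $W$ to the Clifford algebra. It is not in the span of the listed maps, since there are none for odd $e$ and all have positive degree for even $e$.
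\end{example}

\begin{example}
Let $e=2$, $\mu=(1)$ and $\nu=(3)$, with either sign $\rho$. Take $x=v_1\wedge v_2$, $y=v_3\wedge v_4$ and $z=v_6\wedge v_7$, so that
\[
\kappa^{\mu,\nu}(x,y)=X_{12}(X^3)_{34}+\rho\,(X^3)_{12}X_{34}.
\]
The vector $v_5\wedge v_7$ occurs in neither $R(y,z)x$ nor $R(z,x)y$. Its coefficient in $R(x,y)z$ is
\[
\partial_{56}\kappa^{\mu,\nu}(x,y)=X_{12}(X_{35}X_{64}-X_{36}X_{54})+\rho\,X_{34}(X_{15}X_{62}-X_{16}X_{52})\ne0.
\]
So \eqref{eq:bianchi} fails, and $J(\kappa^{\mu,\nu})\ne0$ for every $t$.
\end{example}

More generally, $\kappa^{\mu,\nu}$ has degree $|\mu|+|\nu|\ge e$. By Theorem \ref{thm:main}, it is a non-zero solution only for $e=2$, $\rho=1$ and $\mu=\nu=(1)$, where it is a multiple of $\kprod$.

\begin{remark}
Both discrepancies can be located in \cite{FM}. In the proof of \cite[Prop.~5.12]{FM}, the two contributions of each loop of a pseudograph are found to cancel. The diagrams concerned do have the same pseudograph, but they differ by the exchange of the two upper points of the loop. This exchange acts on $\Lambda^eV$ by $-1$, so the contributions add. The invariant form is lost in \cite[Cor.~6.4(c)]{FM}, which excludes all edges between the two vertices, although the argument leading to it applies only to edges with a positive label.
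\end{remark}

\end{document}
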